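\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A note on the sharp order of the number of singular points of $L^{3,\infty}$ solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a suitable weak solution to the Navier-Stokes equations, whose $L^{3,\infty}$ norm is at most $M$ along a sequence of times $t_n\uparrow T$, has at most $cM^3$ singular points at time $T$. The result is local and holds up to a smooth boundary. In the interior and at a flat boundary, $c$ is an absolute constant. The exponent $3$ cannot be lowered unless there are no such singular points at all. Moreover, if there is one non-zero ancient solution with $|U|\le K/(|x|+\sqrt{-t})$, then smooth compactly supported data produce blow-up at exactly $N$ prescribed points with $M^3\le CN$.
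\end{abstract}

\section{Introduction}

How many singular points can a solution to the three-dimensional Navier-Stokes equations have at one time, if its weak Lebesgue norm
$$\|v(\cdot,t)\|_{L^{3,\infty}(\Omega)}=\sup_{\alpha>0}\alpha\,|\{x\in\Omega:\ |v(x,t)|>\alpha\}|^{\frac13}$$
does not exceed $M$? Choe, Wolf, and Yang \cite{CWY} proved that the number is finite for the Cauchy problem. Seregin \cite{Ser19} obtained finiteness for local suitable weak solutions, in the interior and near a flat boundary. His bound is not explicit, and it depends also on the subdomain and on norms of the velocity gradient and the pressure.

Explicit bounds are known for the Cauchy problem in $\R^3$. Barker and Prange \cite{BP21} found the bound $\exp\exp(M^{1024})$. At the first blow-up time, Barker \cite{Barker} reduced it to $cM^{20}$, using the norm only along a sequence of times. In the same setting, Popkin \cite{Popkin} proved the bound $c_sM^{6s-9}$ for the Besov norm of $\dot B^{-1+3/s}_{s,\infty}$, $s>3$. By embedding, this gives $c_\delta M^{9+\delta}$ for $L^{3,\infty}$, which is the best result known to us. We show that the correct order is $M^3$, and that it holds in the local setting of \cite{Ser19}.

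Let $G$ be either $\R^3$, or the half space $\R^3_+$, or a bounded domain with $C^\infty$ boundary. Given an open set $\mathcal O\subset\R^3$, put
$$\Omega=G\cap\mathcal O,\qquad \Gamma=\partial G\cap\mathcal O,\qquad Q_T=\Omega\times]0,T[.$$
If $G=\R^3$, then $\Omega$ is an arbitrary open set and $\Gamma$ is empty. We write $\|\cdot\|_m$ for the spatial $L_m$ norm, $L_{m,l}$ for $L_l$ in time with values in $L_m$, and $C^\infty_{0,0}$ for smooth compactly supported divergence free fields.

\begin{definition}\label{sws}
A pair $v$, $q$ is a suitable weak solution in $Q_T$ if the following holds. For each compact $\mathcal C\subset\mathcal O$, we have $v\in L_{2,\infty}$, $\nabla v\in L_2$, and $q\in L_{3/2}$ on $(\Omega\cap\mathcal C)\times]0,T[$. The equations
\begin{equation}\label{NSE}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0
\end{equation}
are satisfied in distributions, and $v=0$ on $\Gamma$. Finally, for all non-negative $\varphi\in C_0^\infty(\mathcal O\times]0,2T[)$ and a.a. $t\in]0,T[$,
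\begin{multline}\label{lei}
\int_\Omega\varphi|v|^2(x,t)\,dx+2\int_0^t\!\!\int_\Omega\varphi|\nabla v|^2dxdt'\\
\le\int_0^t\!\!\int_\Omega\big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\big)dxdt'.
\end{multline}
\end{definition}

The set $\Sigma$ of singular points at time $T$ consists of those $x_0\in\Omega\cup\Gamma$ for which $v$ is essentially unbounded in $(\Omega\cap B(x_0,r))\times]T-r^2,T[$ for all small $r>0$. We call $t\in]0,T[$ a \emph{good time} if
$$\lim_{h\downarrow0}\frac1h\int_t^{t+h}\|v(\cdot,t')-v(\cdot,t)\|_{L_2(\Omega\cap\mathcal C)}\,dt'=0$$
for each compact $\mathcal C\subset\mathcal O$. Almost all times are good. If $v$ is smooth for $t<T$, then all times are good. We assume only that
\begin{equation}\label{ass}
\|v(\cdot,t_n)\|_{L^{3,\infty}(\Omega)}\le M\quad\mbox{for some good times } t_n\uparrow T.
\end{equation}
This covers the assumptions of both \cite{Ser19} and \cite{Barker}.

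\begin{theorem}\label{interior}
There is an absolute constant $c_0$ with the following property. If $\Omega\subset\R^3$ is open and a suitable weak solution in $Q_T$ satisfies \eqref{ass}, then it has at most $c_0M^3$ singular points in the whole of $\Omega\times\{T\}$.
\end{theorem}

\begin{theorem}\label{boundary}
Let $G$ be the half space or a bounded smooth domain. If a suitable weak solution in $Q_T$ satisfies \eqref{ass}, then it has at most $c(G)M^3$ singular points in $(\Omega\cup\Gamma)\times\{T\}$. In particular, the constant is absolute for a flat boundary.
\end{theorem}

Both theorems follow from a lower bound that holds at every singular point and needs no scale invariant assumption. For $r>0$ and $\alpha\ge0$, let
$$\Phi_r(\alpha)=\min\{r^{-1}\alpha^2,\ r\alpha^4\}.$$

\begin{pro}\label{conc}
There is $\varepsilon=\varepsilon(G)>0$ with the following property. Let $v$, $q$ be a suitable weak solution in $Q_T$, let $x_0\in\Sigma$, and let $\delta>0$. Then, for all good times $t$ sufficiently close to $T$,
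\begin{equation}\label{concineq}
\int_{\Omega\cap B(x_0,\delta)}\Phi_{\sqrt{T-t}}(|v(x,t)|)\,dx\ge\varepsilon.
\end{equation}
\end{pro}

The proof splits the velocity into an $L_2$ part and a subcritical part. This is Calder\'on's idea \cite{Cal}, and it also underlies \cite{Barker,Popkin}. There the splitting is applied to the whole solution, whose norm is large. We apply it near one point at a time, where both parts are small if \eqref{concineq} fails, and then use Leray's eventual regularity argument \cite{Leray}. The localisation in a shell of regular points follows \cite{NP,AB}. For related concentration results, see \cite{BP20,MMP}.

Next, we discuss sharpness. Let $\mathcal N(M)$ be the largest number of singular points in $\Omega\times\{T\}$, over all open sets $\Omega$, all $T$, and all suitable weak solutions with $\|v\|_{L_\infty(0,T;L^{3,\infty}(\Omega))}\le M$.

\begin{cor}\label{dich}
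The number $c_*=\sup_{M>0}\mathcal N(M)/M^3$ is finite, and $\mathcal N(M)/M^3\to c_*$ as $M\to\infty$. So either $\mathcal N\equiv0$, or $\mathcal N(M)\sim c_*M^3$ with $c_*>0$.
\end{cor}

The examples behind this corollary live on disconnected sets. Our last theorem gives examples for the Cauchy problem. Put
$$\rho(x,t)=|x|+\sqrt{-t}.$$

\begin{theorem}\label{sharp}
Assume that \eqref{NSE} has a smooth solution $U\not\equiv0$ in $\R^3\times]-\infty,0[$ such that, for some $K$,
\begin{equation}\label{typeI}
|U|\le K/\rho.
\end{equation}
Then there is a constant $C$ with the following property. For any $N$, any distinct points $x_1,\dots,x_N\in\R^3$, and any sufficiently small $T>0$, there is $v_0\in C^\infty_{0,0}(\R^3)$ such that the smooth finite energy solution $v$ with initial value $v_0$ exists on $[0,T[$, and
$$\Sigma=\{x_1,\dots,x_N\},\qquad \sup_{0\le t<T}\|v(\cdot,t)\|^3_{L^{3,\infty}(\R^3)}\le CN.$$
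\end{theorem}

We do not prove that such a $U$ exists. By \cite[Theorem 1.1]{ChW}, any smooth backward discretely self-similar solution of class $C(]-\infty,0[;L_s(\R^3))$, $3\le s<\infty$, satisfies \eqref{typeI}. Alp\"oge and Buckmaster \cite{AlBu} have recently announced Type I blow-up from smooth data, based on a backward discretely self-similar profile. We know that work only from secondary accounts and use nothing from it. If their profile has the decay \eqref{typeI}, then the hypothesis of Theorem \ref{sharp} holds.

Theorem \ref{sharp} is proved by gluing. This is in the spirit of Merle's construction of prescribed blow-up points for the semilinear heat equation \cite{Merle}; see \cite{ABC} for gluing in the Navier-Stokes setting. No self-similarity or stability of $U$ is assumed. The necessary linear theory is contained in the next proposition. For $-1\le t<0$, let
$$\mathcal DF(t)=\int_{-1}^te^{(t-s)\Delta}\PP\dv F(s)\,ds,$$
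where $\PP$ is the Helmholtz projection. With suprema over $x\in\R^3$ and $-1\le t<0$, define
$$\|g\|_*=\sup(1+|x|)^{\frac34}|g|,\quad\|w\|_X=\sup\rho^{\frac34}|w|,\quad\|F\|_Y=\sup(-t)^{\frac14}\rho\,|F|.$$

\begin{pro}\label{linear}
Under the hypothesis of Theorem \ref{sharp}, there are constants $\varepsilon_1,C_0>0$, a finite dimensional space $E\subset C^\infty_{0,0}(\R^3)$, and a possibly different smooth solution $U$ satisfying \eqref{typeI}, with the following properties. First,
\begin{equation}\label{lower}
U=e^{(t+1)\Delta}U(-1)-\mathcal D(U\otimes U),\qquad\sqrt{-t}\,\|U(t)\|_\infty\ge\varepsilon_1.
\end{equation}
Second, let $g$ be continuous and divergence free, let $F$ be measurable, and let $\|g\|_*+\|F\|_Y<\infty$. Then there is a continuous field $w=\mathcal L(g,F)$, linear in $(g,F)$, such that $w(-1)-g\in E$ and
\begin{gather}
w=e^{(t+1)\Delta}w(-1)-\mathcal D(U\otimes w+w\otimes U+F),\label{lineq}\\
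\|w\|_X\le C_0(\|g\|_*+\|F\|_Y).\label{linest}
\end{gather}
\end{pro}

\section{Proof of Theorems \ref{interior} and \ref{boundary} and of Corollary \ref{dich}}

Let $x_1,\dots,x_N$ be distinct points of $\Sigma$, and choose $\delta$ so that the balls $B(x_k,\delta)$ are disjoint. For large $n$, inequality \eqref{concineq} holds at $t=t_n$ for all of these points. Put $r=\sqrt{T-t_n}$. Summing over $k$ and using \eqref{ass}, we find
\begin{align*}
N\varepsilon&\le\int_\Omega\Phi_r(|v(x,t_n)|)\,dx=\int_0^\infty\Phi_r'(\alpha)\,|\{x\in\Omega:|v(x,t_n)|>\alpha\}|\,d\alpha\\
&\le M^3\Big(\int_0^{1/r}4r\,d\alpha+\int_{1/r}^\infty\frac{2\,d\alpha}{r\alpha^2}\Big)=6M^3.
\end{align*}
Thus $\Sigma$ has at most $6M^3/\varepsilon(G)$ elements. The case $G=\R^3$ is Theorem \ref{interior}, and the other cases are Theorem \ref{boundary}.

It follows that $c_*\le c_0$. Given $M_0$, take a solution that realises $\mathcal N(M_0)$, and restrict it to a bounded neighbourhood of its singular points. Then $n$ disjoint translates of it form one solution on an open set. This solution has $n\mathcal N(M_0)$ singular points, and its norm is at most $n^{1/3}M_0$. Hence $\mathcal N(M)\ge\lfloor M^3/M_0^3\rfloor\,\mathcal N(M_0)$, and so
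$$\liminf_{M\to\infty}\mathcal N(M)/M^3\ge\mathcal N(M_0)/M_0^3.$$
The supremum over $M_0$ gives Corollary \ref{dich}.

\section{Proof of Theorem \ref{sharp}}

Take $U$, $E$, and $\mathcal L$ from Proposition \ref{linear}. We work on the interval $[-1,0[$ and assume that the points $x_j$ have mutual distances at least $d$, where $d=d(N)\ge2$ is large. This is enough. Indeed, for given points and small $T$, we apply the construction to the points $x_j/\sqrt T$ and pass to $T^{-1/2}v(x/\sqrt T,t/T-1)$. The $L^{3,\infty}$ norm is unchanged by this scaling.

\medskip\noindent\emph{Step 1: truncation.}
Fix $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. If $W$ is smooth and divergence free, then $W=\curl\Psi$ with $\Psi(x)=\int_0^1sW(sx)\times x\,ds$. The field $W^R=\curl(\chi(x/R)\Psi)$ belongs to $C^\infty_{0,0}$, and
\begin{equation}\label{cut}
|W^R(x)-W(x)|\le c\,\mathbf 1_{\{|x|\ge R\}}\Big(|W(x)|+\int_0^1s|W(sx)|\,ds\Big).
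\end{equation}
Put $g=U(-1)^R-U(-1)$. By \eqref{typeI}, $\|g\|_*\le cKR^{-1/4}$ for $R\ge1$. We set $\eta=\min\{1,1/(8C_0)\}$ and fix $R$ so that $C_0\|g\|_*\le\eta/2$. Neither $\eta$ nor $R$ depends on $N$.

\medskip\noindent\emph{Step 2: the fixed point.}
Split $\R^3$ into disjoint measurable sets $\Pi_j$ such that $x_j$ is a nearest one among $x_1,\dots,x_N$ to each point of $\Pi_j$. Given continuous fields $w_1,\dots,w_N$ with $\|w_j\|_X\le\eta$, define
\begin{gather*}
v_j(x,t)=(U+w_j)(x-x_j,t),\qquad H=\sum_{k\ne l}v_k\otimes v_l,\\
F_j(x,t)=(w_j\otimes w_j)(x,t)+(\mathbf 1_{\Pi_j}H)(x+x_j,t).
\end{gather*}
We solve the system $w_j=\mathcal L(g,F_j)$, $j=1,\dots,N$.

Since $\rho^{-3/2}\le(-t)^{-1/4}\rho^{-1}$, we have $\|w\otimes w'\|_Y\le\|w\|_X\|w'\|_X$. To estimate $H$, let $\rho_j(x,t)=\rho(x-x_j,t)$ and $m_j=\rho_j^{-1}+\rho_j^{-3/4}$. Then $|v_j|\le(K+1)m_j$. On $\Pi_j$, for $k\neq j$ and any $l$, we have $\rho_k\ge\max\{\rho_j,d/2\}\ge1$ and $m_l\le m_j$. Therefore
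$$\rho_jm_km_l\le2\rho_k^{-\frac34}\big(1+\rho_j^{\frac14}\big)\le4\rho_k^{-\frac12}\le6d^{-\frac12}.$$
In each term of $H$, at least one index differs from $j$. So, with $C_1=C_1(K)$ and $\beta=C_1N^2d^{-1/2}$,
$$\|F_j\|_Y\le\eta^2+\beta,\qquad\|F_j-F_j'\|_Y\le(2\eta+\beta)\max_k\|w_k-w_k'\|_X,$$
where $F_j'$ corresponds to a second collection $w_k'$. Choose $d$ so that $C_0\beta\le\eta/4$. By \eqref{linest}, the map $(w_j)\mapsto(\mathcal L(g,F_j))$ preserves the set $\max_j\|w_j\|_X\le\eta$ and has Lipschitz constant at most $1/2$. Let $(w_j)$ be its fixed point.

By \eqref{lower} and \eqref{lineq},
$$v_j=e^{(t+1)\Delta}v_j(-1)-\mathcal D(v_j\otimes v_j+\mathbf 1_{\Pi_j}H).$$
Hence $v=\sum_jv_j$ satisfies $v=e^{(t+1)\Delta}v(-1)-\mathcal D(v\otimes v)$. It is bounded on $\R^3\times[-1,t]$ for each $t<0$. Its initial value is
$$v(x,-1)=\sum_j\big(U(-1)^R+h_j\big)(x-x_j),\qquad h_j\in E,\quad\|h_j\|_*\le\eta+\|g\|_*.$$
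Since $E$ is finite dimensional, the fields $U(-1)^R+h_j$ are supported in a fixed ball and are bounded in $L_2$, independently of $N$. For large $d$, their translates have disjoint supports.

Bounded mild solutions are unique, and a smooth finite energy solution continues as long as it is bounded \cite{Leray}. So $v$ is the smooth finite energy solution with initial value $v(-1)\in C^\infty_{0,0}$. In particular, it is a suitable weak solution up to $t=0$, and
\begin{equation}\label{energyN}
\|v(t)\|_2^2\le\|v(-1)\|_2^2\le C_2N,
\end{equation}
with $C_2$ independent of $N$.

\medskip\noindent\emph{Step 3: the singular set and the norm.}
Enlarge $d$ so that $2(K+1)N(d/2)^{-3/4}\le1$. With $K_1=2K+3$, we then have
\begin{equation}\label{pointwise}
|v-v_j|\le1,\qquad|v|\le K_1(1+\rho_j^{-1})\qquad\mbox{on }\Pi_j.
\end{equation}
So there are no singular points other than the $x_j$. By \eqref{typeI} and \eqref{lower}, for each $t$ there is a point $y_t$ with $|U(y_t,t)|\ge\varepsilon_1/\sqrt{-t}$ and $|y_t|\le K\sqrt{-t}/\varepsilon_1$. For $t$ close to $0$,
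$$|v(x_j+y_t,t)|\ge\varepsilon_1(-t)^{-\frac12}-(-t)^{-\frac38}-1,$$
and the right hand side tends to infinity. Thus each $x_j$ is singular.

If $\alpha\ge2K_1$, then \eqref{pointwise} shows that $\{|v(t)|>\alpha\}$ is covered by the balls $B(x_j,2K_1/\alpha)$. Hence $\alpha^3|\{|v(t)|>\alpha\}|\le cK_1^3N$. If $\alpha<2K_1$, then \eqref{energyN} and Chebyshev's inequality give $\alpha^3|\{|v(t)|>\alpha\}|\le2K_1C_2N$. This completes the proof.

\section{Proof of Proposition \ref{conc}}

In this section, $c$ denotes constants that depend only on $G$. We use four known facts.

\begin{itemize}
\item[(a)] The set $\Sigma$ is relatively closed and has zero one-dimensional Hausdorff measure. See \cite{CKN,LS} for the interior, \cite{Ser02} for a flat boundary, and \cite{SSS} for a curved one. The additional derivatives required in the last two papers are supplied by (b); see \cite{SS}.

\item[(b)] Let $1<s\le m<\infty$, $1<l<\infty$, and $x_1\in\overline G$. Suppose that $v,\nabla v,q\in L_{s,l}$ in $(G\cap B(x_1,r))\times]T-r^2,T[$, that $v=0$ on $\partial G$, and that $v$, $q$ solve the Stokes system there with right hand side in $L_{m,l}$. Then $\partial_tv,\nabla^2v,\nabla q\in L_{m,l}$ in the same set with a smaller $r$. See \cite[Theorems 2.3 and 2.5]{SS}, and \cite{SV} for a curved boundary.

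\item[(c)] The Helmholtz projection $\PP$ in $G$ is bounded on $L_s$ for $1<s<\infty$. For $s\le m\le\infty$ and $\nu=\frac32(\frac1s-\frac1m)$, the Stokes semigroup $S(t)$ in $G$ satisfies
$$\|S(t)\PP f\|_m\le Ct^{-\nu}\|f\|_s,\qquad\|S(t)\PP\dv F\|_m\le Ct^{-\frac12-\nu}\|F\|_s,$$
where $C=C(G,s,m)$. See \cite{Giga,Ukai,BM}.

\item[(d)] On a bounded Lipschitz domain $\omega$, there is a linear operator $\mathcal B$ with $\dv\mathcal Bh=h$ that maps mean zero functions in $L_m(\omega)$ boundedly into $\mathring W^1_m(\omega)$, for all $1<m<\infty$. This is Bogovskii's operator; see \cite[Section III.3]{Galdi}.
\end{itemize}

\noindent\emph{Step 1: localisation.}
We may decrease $\delta$. So let $\overline B(x_0,\delta)\subset\mathcal O$, and let $\delta$ be so small that
$$\omega=G\cap\{R_1<|x-x_0|<R_2\}$$
is a Lipschitz domain whenever $0<R_1<R_2<\delta$. By (a), the distances from $x_0$ to the points of $\Sigma\cap\overline B(x_0,\delta)$ form a closed null set. Hence there are radii $0<R_0<R_1<R_2<\delta$ such that the shell $\overline G\cap\{R_0\le|x-x_0|\le R_2\}$ does not meet $\Sigma$.

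Near each point of this shell and for $t$ close to $T$, the field $v$ is bounded, so $v\cdot\nabla v\in L_2$. Apply (b) with $s=l=3/2$ and $m=2$, and then Sobolev's inequality. By compactness, there is $T_1\in]0,T[$ with $T-T_1\le1$ such that, on the shell and for $T_1<t<T$,
\begin{equation}\label{shell}
v\in L_\infty,\qquad\partial_tv,\ \nabla q\in L_{2,\frac32},\qquad q\in L_{6,\frac32}.
\end{equation}

Take $\phi\in C_0^\infty(B(x_0,R_2))$ with $0\le\phi\le1$ and $\phi=1$ on $B(x_0,R_1)$. Since $v=0$ on $\Gamma$, the function $v\cdot\nabla\phi=\dv(\phi v)$ has zero mean over $\omega$. Let $b=\mathcal B(v\cdot\nabla\phi)$, extended by zero. By (d), \eqref{shell}, and Sobolev's inequality,
$$b\in L_\infty,\qquad\nabla b\in L_{4,\infty},\qquad\partial_tb=\mathcal B(\partial_tv\cdot\nabla\phi)\in L_{6,\frac32}.$$
The field $u=\phi v-b$ is divergence free and belongs to $L_{2,\infty}\cap L_2(T_1,T;\mathring W^1_2(G))$. With $p=\phi q$, it solves
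\begin{equation}\label{forced}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla p=f+\dv F
\end{equation}
in $G\times]T_1,T[$. Here $(\dv F)_i=\partial_jF_{ij}$ and
\begin{align*}
f&=v\Delta\phi+q\nabla\phi+(v\cdot\nabla\phi)v-\partial_tb\in L_{6,\frac32},\\
F&=u\otimes u-\phi\,v\otimes v-2v\otimes\nabla\phi+\nabla b\in L_{4,\infty}.
\end{align*}
Both $f$ and $F$ vanish outside $\omega$. Put $\Lambda=\|f\|_{L_{4,1}}+\|F\|_{L_{4,\infty}}+\|b\|_{L_{4,\infty}}$.

For a.a. $s\in]T_1,T[$ and a.a. $t\in]s,T[$, we claim that
\begin{equation}\label{ei}
\frac12\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\,dt'\le\frac12\|u(s)\|_2^2+\int_s^t\!\!\int_G(f\cdot u-F:\nabla u)\,dxdt'.
\end{equation}
Take $\psi\in C_0^\infty(B(x_0,R_1))$ with $0\le\psi\le1$ and $\psi=1$ near $\overline B(x_0,R_0)$. On its support, $(u,p)=(v,q)$. So \eqref{lei} gives the local energy inequality for $u$ between $s$ and $t$ with the weight $\psi$. On the support of $1-\psi$, the field $u$ is bounded and $\partial_tu,\nabla p\in L_{2,3/2}$. So we may multiply \eqref{forced} by $(1-\psi)u$, which gives the energy identity with the weight $1-\psi$. In the sum of the two relations, the terms with derivatives of $\psi$ cancel, and \eqref{ei} follows.

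We take $u$ weakly continuous in $L_2$. Let $\mathcal T\subset]T_1,T[$ be a set of full measure of times $s$ such that $u(s)=\phi v(s)-b(s)$, $\|b(s)\|_4\le\Lambda$, and \eqref{ei} holds for a.a. $t>s$.

\medskip\noindent\emph{Step 2: comparison with a mild solution.}

\begin{lemma}\label{comp}
There is $\eta_0=\eta_0(G)>0$ with the following property. Let $s\in\mathcal T$ and $r=\sqrt{T-s}$. Let $a=\PP a\in L_2(G)\cap L_4(G)$ satisfy
$$\eta:=r^{\frac14}(\|a\|_4+\Lambda)\le\eta_0.$$
Then there is a field $V$, bounded on $G\times]s',T[$ for each $s'>s$, such that
\begin{gather}
\esssup_{s<t<T}\|V(t)\|_4\le c\eta r^{-\frac14},\label{V4}\\
\esssup_{s<t<T}\|(u-V)(t)\|_2^2+\int_s^T\|\nabla(u-V)\|_2^2\,dt\le c\|u(s)-a\|_2^2.\label{wen}
\end{gather}
\end{lemma}

\begin{proof}
Consider the equation
$$V(t)=S(t-s)a+\int_s^tS(t-t')\PP\big(f+\dv(F-V\otimes V)\big)\,dt'$$
in $L_\infty(s,T;L_4)$. By (c), the terms without $V$ have norm at most $c(\|a\|_4+\Lambda)$. The bilinear term has norm at most $c\int_0^{r^2}\tau^{-7/8}d\tau=cr^{1/4}$. For small $\eta_0$, the contraction principle gives a solution that satisfies \eqref{V4}.

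The terms with $f$ and $F$ are bounded in $L_4\cap L_\infty$, because $\tau^{-1/4}\in L_3(0,1)$ and $\tau^{-7/8}\in L_1(0,1)$. Restarting the equation at later times, we find successively that $V$ is bounded in $L_5$, $L_8$, and $L_\infty$ on each interval $]s',T[$. The kernels in these three steps are $\tau^{-19/20}$, $\tau^{-73/80}$, and $\tau^{-7/8}$.

Since $a\in L_2$, $f\in L_{2,1}$, and $F-V\otimes V\in L_2$, the field $V$ is the energy solution of the Stokes problem with these data. It satisfies the energy identity, and it lies in the Serrin class $L_{4,8}$. So Serrin's weak-strong computation applies; see \cite[Sections IV.2 and V.1.5]{Sohr}. Together with \eqref{ei}, it gives for $w=u-V$
$$\frac12\|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\,dt'\le\frac12\|u(s)-a\|_2^2+\int_s^t\!\!\int_G(w\cdot\nabla w)\cdot V\,dxdt'.$$
By the inequality $\|w\|_4\le c\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}$, the last spatial integral is at most $\frac12\|\nabla w\|_2^2+c\|V\|_4^8\|w\|_2^2$. By \eqref{V4}, $\int_s^T\|V\|_4^8\,dt\le c\eta_0^8$. Gronwall's lemma now yields \eqref{wen}.
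\end{proof}

\noindent\emph{Step 3: conclusion.}
Let $\varepsilon\in]0,1[$ be small. Suppose that \eqref{concineq} fails at some $s\in\mathcal T$ for which $r=\sqrt{T-s}$ satisfies $r\Lambda^4\le\varepsilon$. Put
$$a=\PP\big(\phi v(s)\mathbf 1_{\{|v(s)|\le1/r\}}-b(s)\big).$$
Since $u(s)=\PP u(s)$, we have $u(s)-a=\PP\big(\phi v(s)\mathbf 1_{\{|v(s)|>1/r\}}\big)$. By the definition of $\Phi_r$,
$$r^{\frac14}(\|a\|_4+\Lambda)\le c\varepsilon^{\frac14},\qquad\|u(s)-a\|_2^2\le\varepsilon r.$$
Lemma \ref{comp} applies if $\varepsilon$ is small in terms of $G$. For $w=u-V$, it gives
$$\int_s^T\|w\|_4^{\frac83}\,dt\le c\int_s^T\|w\|_2^{\frac23}\|\nabla w\|_2^2\,dt\le c(\varepsilon r)^{\frac43}.$$
The interval has length $r^2$. Hence $\|w(s')\|_4\le c\varepsilon^{1/2}r^{-1/4}$ for $s'$ in a subset of $]s,T[$ of positive measure. In view of \eqref{V4}, we can choose $s'\in\mathcal T$, $s'>s$, so that
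$$(T-s')^{\frac18}(\|u(s')\|_4+\Lambda)\le c\varepsilon^{\frac14}.$$
Fix $\varepsilon=\varepsilon(G)$ so that the right hand side is at most $\eta_0$ as well. Apply Lemma \ref{comp} again, at time $s'$ and with $a=u(s')$. By \eqref{wen}, $u$ coincides with the new field $V$, and so $u$ is bounded for $t$ near $T$. But $u=v$ near $x_0$, which contradicts $x_0\in\Sigma$.

Thus \eqref{concineq} holds for a.a. $t$ close to $T$. Since $0\le\Phi_r(\alpha)\le\alpha^2/r$, the integral in \eqref{concineq} is continuous in $(r,v)\in\,]0,\infty[\times L_2$. If $t$ is a good time, then $v(t')\to v(t)$ in $L_2(\Omega\cap B(x_0,\delta))$ along a sequence $t'\downarrow t$ that avoids any given null set. So \eqref{concineq} holds at all good times close to $T$.

\section{Proof of Proposition \ref{linear}}

We begin with a pointwise estimate. The kernel of $e^{\tau\Delta}\PP\dv$ is bounded by $c(|x|+\sqrt\tau)^{-4}$; see \cite[Section 3]{KNSS}.

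\begin{lemma}\label{duh}
If $|F|\le(-t)^{-3/8}\rho^{-1}$ on $\R^3\times[-1,0[$, then $\|\mathcal DF\|_X\le c$.
\end{lemma}

\begin{proof}
Let $s<t<0$ and $\tau=t-s$, so that $\tau<-s$. Then
$$\int_{\R^3}\frac{dy}{(|x-y|+\sqrt\tau)^4\rho(y,s)}\le\frac{c}{\sqrt\tau\,\rho(x,s)}.$$
Indeed, $\rho(y,s)\ge\rho(x,s)/2$ unless $|x|>\sqrt{-s}$ and $|y|<|x|/2$. In that case, the region $|y|<|x|/2$ contributes at most $c|x|^{-2}\le c\tau^{-1/2}\rho(x,s)^{-1}$. Therefore
$$|\mathcal DF(x,t)|\le c\int_0^\infty\frac{d\tau}{\tau^{\frac12}(\tau+|t|)^{\frac38}\big(|x|+\sqrt{\tau+|t|}\big)}.$$
Dropping $|x|$ gives the bound $c|t|^{-3/8}$. Dropping $|t|$ gives the bound $c|x|^{-3/4}$.
\end{proof}

We also need the semi-invertible multiplicative ergodic theorem \cite{GTQ}, with the tempered estimates of \cite{BD1}; see also \cite[Definition 2 and Remark 1]{BD2}. We use it in the following form. For a bounded operator $L$, let $\|L\|_{\rm ic}$ be the infimum of radii $r$ such that the image of the unit ball is covered by finitely many balls of radius $r$.

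\begin{pro}\label{met}
Let $\sigma$ be a homeomorphism of a compact metric space $\mathcal K$ with an ergodic invariant probability measure $\mu$. Let $A(U)$ be bounded operators on a separable Banach space $Z$, norm continuous in $U\in\mathcal K$. Write $A_n=A(\sigma^nU)$, $A(m,m)=I$, and $A(n,m)=A_{n-1}\cdots A_m$ for $n>m$. Suppose that the $\mu$-a.e. constant limits
$$\kappa=\lim_{n\to\infty}\frac1n\log\|A(n,0)\|_{\rm ic},\qquad\ell=\lim_{n\to\infty}\frac1n\log\|A(n,0)\|$$
satisfy $\kappa<\ell$. Then the following holds for each $\gamma\in]\kappa,\ell[$ outside a countable set, each $\theta>0$, and $\mu$-a.a. $U$. There are finite rank projections $P_n$, $n\ge0$, such that $P_{n+1}A_n=A_nP_n$ and $A_n:P_nZ\to P_{n+1}Z$ is bijective. Moreover, for some $C$,
\begin{equation}\label{dichot}
\begin{aligned}
\|A(n,m)(I-P_m)\|&\le Ce^{\gamma(n-m)+\theta m},&&0\le m\le n,\\
\|A(n,m)P_m\|&\le Ce^{\gamma(n-m)+\theta m},&&0\le n\le m.
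\end{aligned}
\end{equation}
In the second line, $A(n,m)$ denotes the inverse of $A(m,n):P_nZ\to P_mZ$.
\end{pro}

\noindent\emph{Step 1: a compact family of singular solutions.}
Let $\mathcal K_0$ be the set of smooth solutions in $\R^3\times]-\infty,0[$ that satisfy \eqref{typeI} with the given $K$. By \cite[Lemma 3.1]{KNSS}, a bounded weak solution differs from the right hand side of Duhamel's formula by a function of $t$ alone. Here this function vanishes, because of the decay at spatial infinity. So the elements of $\mathcal K_0$ are mild solutions.

By \cite[Proposition 4.1]{KNSS}, all their derivatives are bounded on $\R^3\times I$, uniformly over $\mathcal K_0$, for each compact interval $I\subset]-\infty,0[$. Together with \eqref{typeI}, this makes $\mathcal K_0$ a compact metrisable space under uniform convergence on all such sets. The scaling
$$(\sigma U)(x,t)=\tfrac12U(x/2,t/4)$$
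is a homeomorphism of $\mathcal K_0$.

By the local theory in $L_\infty$, there is an absolute $\varepsilon_1>0$ such that $\sqrt{-s}\,\|U(s)\|_\infty\le\varepsilon_1$ implies $\|U(t)\|_\infty\le2\varepsilon_1/\sqrt{-s}$ for $s\le t<0$. If this happens along a sequence $s\to-\infty$, then $U\equiv0$. Hence the given non-zero solution satisfies $\sqrt{-t}\,\|U(t)\|_\infty\ge\varepsilon_1$ for all sufficiently negative $t$. So any limit point of $\sigma^{-n}U$ as $n\to\infty$ belongs to
$$\mathcal K=\{U\in\mathcal K_0:\ \sqrt{-t}\,\|U(t)\|_\infty\ge\varepsilon_1\mbox{ for all }t<0\}.$$
Thus $\mathcal K$ is non-empty, compact, and invariant under $\sigma^{\pm1}$. It therefore carries an ergodic invariant probability measure $\mu$. Every $U\in\mathcal K$ satisfies \eqref{lower}.

\medskip\noindent\emph{Step 2: the linearised equation.}
Let $Z$ be the space of continuous divergence free fields that vanish at infinity, with the supremum norm. It is separable. By mollification and \eqref{cut}, $C^\infty_{0,0}$ is dense in $Z$.

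For $U\in\mathcal K$, $w(-1)\in Z$, and $\|F\|_Y<\infty$, equation \eqref{lineq} is a Volterra equation with kernel of size $(t-s)^{-1/2}$. It has a unique solution $w\in C([-1,0[;Z)$, and
\begin{equation}\label{step}
\sup_{-1\le t\le-1/4}\|w(t)\|_\infty\le C(K)\big(\|w(-1)\|_\infty+\|F\|_Y\big).
\end{equation}
Let $J$ be the isometry $(JW)(x)=W(x/2)$ of $Z$. Define linear operators $A(U)$ and $B(U)$ by
$$Jw(-1/4)=A(U)w(-1)+B(U)F.$$
Applying \eqref{step} to the difference of two solutions, we see that $A(U)$ is norm continuous in $U$.

Let $\tau_n=-4^{-n}$. If $w$ solves \eqref{lineq}, then $w(2^{-n}x,4^{-n}t)$ solves the same equation with $\sigma^nU$ in place of $U$ and with the source
$$F_n(x,t)=2^{-n}F(2^{-n}x,4^{-n}t),\qquad\|F_n\|_Y\le2^{\frac n2}\|F\|_Y.$$
Consequently, the fields $W_n=J^nw(\tau_n)$ satisfy
\begin{equation}\label{rec}
W_{n+1}=A_nW_n+f_{n+1},\qquad f_{n+1}:=B(\sigma^nU)F_n,\qquad\|f_n\|_\infty\le C2^{\frac n2}\|F\|_Y.
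\end{equation}

We claim that $\kappa\le0$. Let $F=0$ and $\|w(-1)\|_\infty\le1$. By \eqref{step} and Lemma \ref{duh}, applied to the source cut off at $t=-1/4$, the fields $\mathcal D(U\otimes w+w\otimes U)(-1/4)$ are bounded by $C(1+|x|)^{-3/4}$. They are also uniformly H\"older continuous, since $e^{\tau\Delta}\PP\dv$ maps $L_\infty$ into $C^{1/2}$ with norm at most $c\tau^{-3/4}$ for $\tau\le1$. So they form a precompact set in $Z$. Hence $A(U)$ is the sum of the operator $Je^{3\Delta/4}$, of norm at most $1$, and a compact operator. This gives $\|A(n,0)\|_{\rm ic}\le1$.

Next, we claim that $\ell\ge\log4$. The derivatives $\partial_iU$ are uniform limits of difference quotients. So they take values in $Z$ and solve \eqref{lineq} with $F=0$. The quantity $\sqrt{-t}\,|U(x,t)|$ is at least $\varepsilon_1$ at some point with $|x|\le K\sqrt{-t}/\varepsilon_1$. It is at most $\varepsilon_1/2$ when $|x|=2K\sqrt{-t}/\varepsilon_1$. Hence $\|\nabla U(\tau_n)\|_\infty\ge c(K)4^n$ with $c(K)>0$, and the claim follows.

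Thus Proposition \ref{met} applies. We choose $\gamma$ and $\theta>0$ with
\begin{equation}\label{gam}
\tfrac12\log2+\theta<\gamma<\tfrac34\log2,
\end{equation}
and we fix $U\in\mathcal K$ for which \eqref{dichot} holds. Approximating a basis of $P_0Z$ by elements of $C^\infty_{0,0}$, we obtain a finite dimensional space $E\subset C^\infty_{0,0}$ that $P_0$ maps bijectively onto $P_0Z$.

\medskip\noindent\emph{Step 3: the choice of the initial value.}
Let $g$ and $F$ be given, and put $\Theta=\|g\|_*+\|F\|_Y$. The fields $f_n$ in \eqref{rec} depend only on $F$, and they do so linearly. Define
$$\widetilde W_n=\sum_{m=1}^nA(n,m)(I-P_m)f_m-\sum_{m>n}A(n,m)P_mf_m.$$
By \eqref{dichot}, \eqref{rec}, and \eqref{gam}, the series converges, and
$$\|\widetilde W_n\|_\infty\le C\Theta e^{\gamma n}\sum_{m\ge1}e^{(\theta-\gamma)m}2^{\frac m2}\le C\Theta e^{\gamma n}.$$
Moreover, $\widetilde W_{n+1}=A_n\widetilde W_n+f_{n+1}$ and $\widetilde W_0\in P_0Z$.

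Let $h\in E$ be the unique element with $P_0(g+h)=\widetilde W_0$. It is linear in $(g,F)$, and $\|h\|_*\le C\Theta$. We define $w=\mathcal L(g,F)$ as the solution of \eqref{lineq} with $w(-1)=g+h$. Then
$$W_n=\widetilde W_n+A(n,0)(I-P_0)(g+h),$$
because both sides satisfy \eqref{rec} and agree for $n=0$. Hence $\|W_n\|_\infty\le C\Theta2^{3n/4}$. Applying \eqref{step} to the rescaled solutions, we get
$$\|w(t)\|_\infty\le C\Theta(-t)^{-\frac38},\qquad-1\le t<0.$$
By \eqref{typeI}, it follows that
$$|U\otimes w+w\otimes U+F|\le C\Theta(-t)^{-\frac38}\rho^{-1}.$$
So Lemma \ref{duh} bounds the $X$ norm of the last term in \eqref{lineq} by $C\Theta$. Finally,
$$|e^{(t+1)\Delta}(g+h)|\le C\Theta(1+|x|)^{-\frac34}\le C\Theta\rho^{-\frac34}.$$
This proves \eqref{linest} and completes the proof of Proposition \ref{linear}.

\end{document}
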